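\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{O(n^{-\infty})}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Gnmp}{\mathcal{G}(n,m,p)}
\newcommand{\Gs}{\mathcal{G}_s(n,m,p)}
\newcommand{\Gnp}{\mathcal{G}(n,\mathbf{p})}
\DeclareMathOperator{\Var}{Var}
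\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\tr}{tr}

\title{Equivalence of random intersection graphs and binomial random graphs:\\ the threshold and the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random intersection graph $\Gs$, each of $n$ vertices chooses each of $m$ attributes with probability $p$, and two vertices are adjacent if they share at least $s$ attributes. We give a necessary and sufficient condition for this graph to be asymptotically equivalent, in total variation, to the binomial random graph with the same edge probability. The result holds for every $s=s(n)$, provided that the expected degrees in the graph and in its complement are bounded away from zero. This answers a question of Brennan, Bresler and Nagaraj. We also find the limiting distance in the critical window, except when $s=2$ and the expected degree is bounded. When the expected degree diverges, the two models are contiguous throughout the window, and their likelihood ratio is asymptotically a function of the signed numbers of triangles and of paths with two edges.
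\end{abstract}
\noindent\emph{MSC2020 subject classification}: Primary 05C80, 60F05; Secondary 62B15.

\section{Introduction}

Ever since the random intersection graph $\Gnmp$ was defined in \cite{KSS}, it has been compared with the binomial random graph $\Gnp$ of the same density. Much of this comparison has been made through small subgraphs. Recently, Rybarczyk and Serafin \cite{Edges,Cliques} proved quantitative central limit theorems for the numbers of edges and cliques in $\Gnmp$. They point to two ways in which the models differ: attributes create additional triangles, and edges with a common vertex are correlated. In this article we show that, at the threshold where the models separate, these two effects make up the whole difference between them.

The question of when the total variation distance between $\Gnmp$ and $\Gnp$ tends to zero goes back to Fill, Scheinerman and Singer-Cohen \cite{FSS}, who proved that it does for $m=n^\gamma$, $\gamma>6$. Rybarczyk \cite{Ryb} obtained an equivalence for monotone properties when $\gamma>3$, and Kim, Lee and Na \cite{KLN} proved convergence in total variation for $m\gg n^4$. Brennan, Bresler and Nagaraj \cite{BBN} showed that $m\gg n^3$ suffices, up to a logarithmic factor when $\pp\to1$, and they report that Bubeck, R\'acz and Richey obtained this independently. It is also shown in \cite{BBN} that the distance tends to one for $n^2\ll m\ll n^3$, if $\pp\asymp1/n$ or $\pp$ is bounded away from $0$ and $1$. These results do not describe the critical case $m\asymp n^3$.

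Much less is known about the graph $\Gs$, in which an edge requires at least $s$ common attributes \cite{GJ}. By approximating the matrix of intersection sizes by a matrix of independent Poisson variables, it was proved in \cite{BBN} that $m\gg s^3n^3$ implies equivalence when $\pp$ is bounded away from $1$. Whether this condition is tight was left there as an open question.

We determine the threshold for all $s$, down to bounded expected degree, and we describe the critical window. The threshold is often far smaller than $s^3n^3$. It is of order $sn^3$ for constant edge probability, and of order $n^{1+1/s}$ for constant expected degree and fixed $s\ge2$. For fixed $s\ge 3$, a single attribute is then shared by polynomially many vertices, so we cannot treat the graph as a binomial one with a few small cliques added. Instead, we expose the edges one at a time and find the first-order term of the conditional probability of each of them.

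Analogous problems have been studied for high-dimensional random geometric graphs. Signed triangles were introduced in that setting in \cite{BDER}. The reduction of relative entropy to conditional edge probabilities was used in \cite{BBN}, and conditional laws of the latent points were analysed in \cite{LMSY,MWX,DMSWX1,DMSWX2}. Critical windows were described for Wishart matrices in \cite{RR} and for geometric and kernel graphs in \cite{MW,LL}. We take the general entropy strategy from this literature. The estimates needed here are different, because attribute sets are discrete and sparse, and the conditional law of a set can put almost all its mass on sets containing one particular attribute.

We write $a_n\lesssim b_n$ for $a_n=O(b_n)$, $a_n\asymp b_n$ if $a_n\lesssim b_n\lesssim a_n$, and $a_n\ll b_n$ for $a_n=o(b_n)$. A quantity is \emph{negligible}, written $\negl$, if it is $O(n^{-C})$ for every fixed $C$. Inequalities are claimed for large $n$. We write $\E[X;\cE]$ for $\E[X\ind_\cE]$, and $\Phi$ for the standard normal distribution function.

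\section{Main results and discussion}

Let $m=m(n)$, $p=p(n)\in(0,1)$ and $1\le s=s(n)\le m$. Denote by $\mu$ the law of a random subset of $\{1,\ldots,m\}$ that contains each element independently with probability $p$. In $\Gs$ the vertices $1,\ldots,n$ receive independent sets with law $\mu$, and two vertices are adjacent if their sets have at least $s$ common elements. The case $s=1$ is $\Gnmp$. Put
\[
\pp=\pr\big(\Bin(m,p^2)\ge s\big),\quad h=\pp(1-\pp),\quad a=\pr\big(\Bin(m-1,p^2)=s-1\big).
\]
Let $P_n$ and $Q_n$ be the laws of $\Gs$ and $\Gnp$, and let $d_n=d_{TV}(P_n,Q_n)$. The distance is governed by
\begin{equation}\label{eq:sigma}
\alpha=\frac{mp^3a^2}{h},\qquad \beta=\frac{mp^3a^3}{h^{3/2}},\qquad
\sigma=\sqrt{n^3\Big(\frac{\alpha^2}{2}+\frac{\beta^2}{6}\Big)}.
\end{equation}
For a pair of vertices $e$, let $\chi_e=(\ind\{e\text{ is an edge}\}-\pp)/\sqrt h$. We define the signed counts
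\[
S_\wedge=\sum\chi_e\chi_{e'},\qquad S_\triangle=\sum\chi_e\chi_{e'}\chi_{e''},
\]
where the sums run over all two-edge paths and all triangles of the complete graph, respectively. Our first result expresses the likelihood ratio through these counts.

\begin{theorem}\label{Thm:LR}
Assume $nh\gtrsim1$, $\sigma=O(1)$ and $\beta=o(h^{3/2})$. Then, under $Q_n$,
\begin{equation}\label{eq:LR}
\log\frac{dP_n}{dQ_n}-\Big(\alpha S_\wedge+\beta S_\triangle-\frac{\sigma^2}{2}\Big)\longrightarrow0\quad\text{in probability},
\end{equation}
and $\alpha S_\wedge+\beta S_\triangle$ converges in distribution to $\mathcal N(0,\sigma_\infty^2)$ whenever $\sigma\to\sigma_\infty$. Consequently, $P_n$ and $Q_n$ are mutually contiguous and $d_n=2\Phi(\sigma/2)-1+o(1)$.
\end{theorem}

The assumption on $\beta$ follows from $\sigma=O(1)$ when $nh\to\infty$. The number $h\alpha$ approximates the covariance of two edges with a common vertex. For $s=1$ and small $p$ it is close to $mp^3(1-\pp)^2$, which is the factor appearing in the variance of the clique count in \cite[Theorem 2.1]{Cliques}.

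We now state the main theorem.

\begin{theorem}\label{Thm:Main}
Assume $n\pp(1-\pp)\gtrsim1$.
\begin{itemize}
\item[(i)] We have $d_n\to0$ if and only if $\sigma\to0$. If $\sigma\to\infty$, then $d_n\to1$.
\item[(ii)] If $n\pp\to\infty$ or $s\ge3$, then
\[
d_{TV}\big(\Gs,\Gnp\big)=2\Phi(\sigma/2)-1+o(1),
\]
and the two models are mutually contiguous if and only if $\sigma=O(1)$.
\item[(iii)] If $s=1$, $n\pp\to c$ and $n^3/m\to\gamma$, where $c,\gamma\in(0,\infty)$, then
\[
d_n\longrightarrow d_{TV}\Big(\Po\big(c^3/6\big),\Po\big((c^3+\sqrt{\gamma c^3})/6\big)\Big).
\]
\end{itemize}
\end{theorem}

Evaluating \eqref{eq:sigma} gives the following thresholds. The distance tends to $0$ for $m\gg m^*$ and to $1$ for $m\ll m^*$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
$s$ & edge probability & $m^*$\\
\hline
$s=1$ & $1/n\lesssim\pp$, \ $1-\pp\gtrsim1$ & $n^3$\\
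$s=1$ & $1-\pp\asymp n^{-\gamma}$, \ $0<\gamma\le1$ & $n^{3-2\gamma}\log^3n$\\
$s\ge2$ fixed & $1/n\lesssim\pp\ll1$ & $n^3\pp^{2-1/s}$\\
$s$ arbitrary & $\pp\gtrsim1$, \ $1-\pp\gtrsim1$ & $sn^3$\\
\hline
\end{tabular}
\end{center}
For the classical model with $1/n\ll\pp\ll1$, part (ii) reads
\[
d_{TV}\big(\Gnmp,\Gnp\big)=2\Phi\Big(\sqrt{n^3/(24m)}\Big)-1+o(1).
\]
By contiguity, in this range a graph property, monotone or not, holds with high probability in one model if and only if it does in the other, as soon as $m\gtrsim n^3$. Triangles are not always the dominant statistic. In the second row of the table, and in the third row with $s\ge3$, we have $\beta=o(\alpha)$ at the threshold, so the two-edge paths alone determine the distance.

Two cases are not settled here. We do not treat $n\pp(1-\pp)\to0$. For $s=2$ and $\pp\asymp1/n$ we locate the threshold $m\asymp n^{3/2}$, but we do not find the limit of $d_n$ at the threshold.

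Section~\ref{Sec:Prel} collects estimates for one and two attribute sets. Section~\ref{Sec:Cond} contains the main step, Lemma~\ref{Lem:Key}, which bounds how well an edge can be predicted from the other edges at its endpoints. Theorems~\ref{Thm:LR} and~\ref{Thm:Main} are proved in Sections~\ref{Sec:LR} and~\ref{Sec:Main}.

\section{Preliminaries}\label{Sec:Prel}

\subsection{Binomial tails}

We use the abbreviations
\[
K=mp,\quad \lambda=mp^2,\quad \kappa=a/h,\quad \eta=p\kappa^2,\quad \eps=\lambda\eta,\quad D=nh,\quad u=D\eta,
\]
so that $\alpha=h\eps$ and $\beta=h^{3/2}\eps\kappa$. Every binomial variable $X$ satisfies
\begin{equation}\label{eq:tail}
\pr(X\ge t)\le(e\,\E X/t)^t,\qquad t>0.
\end{equation}
Let $B\sim\Bin(m,p^2)$. The \emph{rare} event $\cR$ is $\{B\ge s\}$ if $\pp\le1/2$, and $\{B<s\}$ otherwise. Its probability $r$ lies in $[h,2h]$. Put $b=\big|\E[B-\lambda\mid\cR]\big|$.

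\begin{lemma}\label{Lem:b}
For all $m,p,s$ and every fixed $j$,
\[
b=\frac{\lambda(1-p^2)a}{r},\qquad b\gtrsim1+\sqrt{\lambda(1-p^2)},\qquad \E\big[|B-\lambda|^j\mid\cR\big]\lesssim b^j.
\]
In particular $p\lesssim\eps$, and for $p\le1/2$ we have $b\asymp\lambda\kappa$ and $\eps\asymp b^2/K$.
\end{lemma}

\begin{proof}
The identity follows from $\Cov(B,\ind\{B\ge s\})=mp^2(1-p^2)a$. The conditional means of $B$ on $\cR$ and on its complement differ by at least $1$, so $b\ge1-r\ge1/2$.

Write $\cR=\{Y\ge y_0\}$, where $Y=\pm(B-\lambda)$ and $y_0$ is a value of $Y$. The number $b$ is the average of the quantile function of $Y$ over $(1-r,1)$. It is at least the average over $(1/2,1)$, which equals $\E|Y-\mathrm{med}\,Y|\ge\E|Y|/2$. If $\Var B\ge1$, then $\E Y^4\le4(\Var B)^2$, and H\"older's inequality gives $\E|Y|\gtrsim\sqrt{\Var B}$. This proves the lower bound.

By Chebyshev's inequality, $-\sqrt{2\Var B}\le y_0\le b$. Given $\cR$, the variable $Y-y_0$ is therefore log-concave on $\{0,1,\ldots\}$ with mean $O(b)$. The tail function of such a variable is submultiplicative, so by Markov's inequality it decays exponentially on the scale $b$. This gives the moment bound. The last assertions follow from $\eps=p\lambda\kappa^2$ and $r\asymp h$.
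\end{proof}

\begin{fact}\label{Fact:kappa}
If $p\le1/2$ and $\kappa\to\infty$, then $\pp\le1/2$, $\lambda/s\to0$ and $h\kappa^2\lesssim(e\lambda/s)^{s-2}$.
\end{fact}

\begin{proof}
Since $(1-p^2)a\le1-\pp$, the case $\pp>1/2$ would give $\kappa\le3$. For $\pp\le1/2$, the identity $\lambda a=s\,\pr(B=s)$ gives $\kappa\le2s/\lambda$, and $h\le(e\lambda/s)^s$ by \eqref{eq:tail}.
\end{proof}

\subsection{The edge kernel}

The letters $x,y,z,z'$ denote attribute sets. Under an expectation they are independent with law $\mu$, unless stated otherwise, and $\E_x$ integrates over $x$ only. Norms and scalar products are those of $L^2(\mu)$ or $L^2(\mu\otimes\mu)$. Put
\[
\omega(x,y)=|x\cap y|,\quad \varphi(i)=\frac{\ind\{i\ge s\}-\pp}{\sqrt h},\quad \phi_y(x)=\phi(x,y)=\varphi(\omega(x,y)),
\]
and $g(y)=\mu(\phi_y)$. Let $W(x,y)$ be the indicator that $\omega(x,y)$ falls in the rare event, and let $w=W+r$. Then
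\[
\mu(g)=0,\qquad |\phi|\le h^{-1/2},\qquad \sqrt h|\phi|\le w\le3\sqrt h|\phi|.
\]
With $x_i=\ind\{i\in x\}$, we have the orthogonal expansion
\begin{equation}\label{eq:Fourier}
\phi_y(x)=\sum_{S\subseteq y}\theta_{|S|}(y)\prod_{i\in S}(x_i-p),\qquad \theta_0=g,\quad |\theta_j|\le2^jh^{-1/2}.
\end{equation}
Let $\zeta(y)=(|y|-K)/\sqrt K$. Chernoff's inequality gives
\begin{equation}\label{eq:size}
\mu(|\zeta|>t)\le2e^{-t^2/3},\qquad 0\le t\le\sqrt K.
\end{equation}
We call $y$ \emph{typical} if $|\zeta(y)|\le\log n$, and \emph{moderate} if $\sqrt\eps\,|\zeta(y)|\le n^{-1/10}$. All estimates below are uniform over the sets to which they apply.

\begin{lemma}\label{Lem:theta}
Assume $nh\gtrsim1$ and $\eps\le n^{-1/4}$. Then typical sets are moderate, and atypical sets have negligible measure. For moderate $y$ and fixed $j\ge1$,
\begin{gather*}
|g(y)|\lesssim\sqrt\alpha\,(1+|\zeta(y)|)+\negl,\qquad \theta_1(y)=(1+o(1))\sqrt h\,\kappa,\\
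|\theta_j(y)|\lesssim\sqrt h\,\kappa^j,\qquad \E_x\big[|\phi(x,y)|\,\omega(x,y)^j\big]\lesssim\sqrt h\,(\lambda+b)^j.
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:b}, $p\to0$ and $K\asymp b^2/\eps\gtrsim n^{1/4}$. This and \eqref{eq:size} give the first assertion.

Let $k=|y|$, $B'\sim\Bin(k,p)$ and $t(i)=1+|i-\lambda|/b$. We have $|k-K|\lesssim n^{-1/10}K/b$, and hence $|kp-\lambda|=o(b)$. By Bernstein's inequality, $t(B)$ and $t(B')$ have uniformly exponential tails. Thus values $i$ with $t(i)>\log^2n$ contribute negligibly to their moments. For the remaining $i\ge0$, the ratio $\Lambda(i)=\pr(B'=i)/\pr(B=i)$ satisfies
\[
\frac{\Lambda(i+1)}{\Lambda(i)}=\frac{k-i}{K-\lambda}\cdot\frac{m-\lambda}{m-i}=1+O\Big(\frac{|k-K|+|i-\lambda|}{K}\Big).
\]
Put $\varrho=\sqrt\eps(1+|\zeta(y)|)\lesssim n^{-1/10}$. Multiplying these ratios, we get $\Lambda(i)=\Lambda(\lfloor\lambda\rfloor)(1+O(\varrho t(i)))$. Summing against the law of $B$ determines the first factor, and we obtain
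\[
\Lambda(i)=1+O(\varrho t(i))+\negl.
\]
Lemma~\ref{Lem:b} gives $\E[|\varphi(B)|t(B)^j]\lesssim\sqrt h$, so the same bound holds for $B'$. This proves the last inequality of the lemma. Moreover,
\begin{align*}
g(y)&=\E\varphi(B')=O(\varrho\sqrt h)+\negl,\\
kp(1-p)\theta_1(y)&=\E[\varphi(B')(B'-kp)]=\lambda(1-p^2)\sqrt h\,\kappa+o(\sqrt h\,b),
\end{align*}
which are the claims on $g$ and $\theta_1$.

Finally, $\binom kj(p(1-p))^j\theta_j(y)=\E_x[\phi_y(x)e_j]$, where $e_j$ is the $j$-th elementary symmetric polynomial in the variables $x_i-p$, $i\in y$. With $B'=\omega(x,y)$, their first power sum is $O(bt(B'))$. All higher power sums are at most $B'+kp^2\lesssim(bt(B'))^2$ in absolute value. Newton's identities give $|e_j|\lesssim(bt(B'))^j$, and therefore $|\theta_j(y)|\lesssim\sqrt h(b/\lambda)^j$.
\end{proof}

\subsection{Pairs of attribute sets}

From here to the end of Section~\ref{Sec:LR} we work under the assumptions of Theorem~\ref{Thm:LR}. They imply
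\begin{equation}\label{eq:standing}
\begin{gathered}
D\gtrsim1,\qquad \alpha,\beta\lesssim n^{-3/2},\qquad p\lesssim\eps\lesssim n^{-1/2}/D,\\
\lambda u=n\alpha\lesssim n^{-1/2},\qquad \eta\lesssim u\to0,\qquad K\eta\gtrsim1+1/\lambda.
\end{gathered}
\end{equation}
Indeed, $K\eta\asymp b^2/\lambda$, and $u\asymp D\eps\kappa/b\lesssim(n^{3/2}\beta)^{2/3}(\eps\kappa)^{1/3}\to0$. If $\lambda<n^{-\delta}$ for a fixed $\delta>0$, then $1/n\lesssim\pp\le\lambda^s$, and so
\begin{equation}\label{eq:small}
s\le1/\delta,\quad r=\pp\asymp h\asymp\lambda^s,\quad \kappa\asymp1/\lambda,\quad p\asymp\lambda^2\eta,\quad \beta\asymp h^{3/2}\eta.
\end{equation}

Let $T$ be the integral operator with kernel $\phi$. The kernel of $T^2$ is
\[
\Gamma(y,z)=\mu(\phi_y\phi_z),\qquad\text{and we put}\qquad \Gamma^0(y,z)=\Gamma(y,z)-g(y)g(z).
\]

\begin{definition}
Let $\delta_n=\max\{u^{2/3},n^{-1/10}\}$. Let $\tau=n^{-1/20}$ if $\lambda\ge n^{-2/5}$, and $\tau=\log n$ otherwise. A pair $(y,z)$ is \emph{typical} if both sets are typical and $u\,\omega(y,z)\le\delta_n$. It is \emph{moderate} if both sets are moderate and $\eta\,\omega(y,z)\le\tau$.
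\end{definition}

For $\lambda\ge n^{-2/5}$ we have $u\lesssim n^{-1/10}$. It follows that in both cases typical pairs are moderate, and that $\tau/\eta\gg D\log n$. Since $\delta_n/u\to\infty$, the bound \eqref{eq:tail} shows that a binomial variable with mean at most $n^{1/10}\lambda$ exceeds $\delta_n/u$ with negligible probability. In particular, for each typical $y$, the pair $(y,z)$ is atypical with negligible probability.

\begin{lemma}\label{Lem:Gamma}
On moderate pairs, $|\Gamma^0|\lesssim h\eta\omega(1+\eta\omega)$. On typical pairs, $\Gamma^0=(1+o(1))h\eta\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:Fourier},
\[
\Gamma^0(y,z)=\sum_{j\ge1}\binom\omega j(p(1-p))^j\theta_j(y)\theta_j(z).
\]
By Lemma~\ref{Lem:theta}, the first term is $(1+o(1))h\eta\omega$, and the $j$-th term is $O(h(\eta\omega)^j)$ for $j\le60$. By \eqref{eq:standing}, $\omega/K\lesssim\min\{\eta\omega,n^{-1/20}\}$. Since $\binom\omega j\le(2\omega/K)^j\binom{|y|}j$, and likewise for $z$, Parseval's identity and the Cauchy--Schwarz inequality bound the sum over $j>60$ by
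\[
(2\omega/K)^{61}/h\lesssim\eta\omega\,n^{-3}/h=o(h\eta\omega).
\]
This proves the first claim when $\eta\omega\le1$. It also proves the second, since $\eta\omega=o(1)$ on typical pairs.

If $\eta\omega>1$, then $\lambda<n^{-2/5}$, so \eqref{eq:small} gives $s\le2$ and $\omega p=o(1)$. By the bound on $\theta_j$ in \eqref{eq:Fourier}, the terms with $j\ge s$ add up to $O((\omega p)^s/h)=O(h(\eta\omega)^s)$.
\end{proof}

\begin{corollary}\label{Cor:Gamma}
\begin{itemize}
\item[(a)] On typical pairs $\Gamma=o(1/n)$, and the law of $(\phi_y(x),\phi_z(x))$ has density $1+o(1)$ with respect to the law of two independent copies of $\varphi(B)$.
\item[(b)] For typical $y$, with all kernels evaluated at $(y,z)$,
\begin{gather*}
\E_z\Gamma^0=\alpha+o(n^{-3/2}),\qquad \E_z[\phi\Gamma^0]=\beta+o(n^{-3/2}),\\
\E_z\big[(1+|\phi|)|\Gamma^0|\big]\lesssim n^{-3/2},\quad \E_z\big[w(\Gamma^0)^2\big]\lesssim n^{-3},\quad \E_z\Gamma^2=o(n^{-5/2}).
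\end{gather*}
\item[(c)] The numbers $\|g\|^2$, $\E|\Gamma|$ and $\|T\|_{\rm op}^2$ are $O(n^{-3/2})$, and
\[
\E\Gamma^2\lesssim n^{-3}+\alpha^2/\lambda=o(n^{-5/2}).
\]
\item[(d)] $\E\Gamma=\alpha+o(n^{-3/2})$, $\E[\phi\Gamma]=\beta+o(n^{-3/2})$ and $\|Tg\|^2=\alpha^2+o(n^{-3})$.
\end{itemize}
\end{corollary}

\begin{proof}
Atypical pairs contribute negligibly. On typical pairs we insert $|g|\lesssim n^{-3/4}(1+|\zeta|)$ and $\Gamma^0=(1+o(1))h\eta\omega$. This gives $n|\Gamma|\lesssim n^{-1/2}\log^2n+\delta_n$. The density in (a), at the point $(\chi,\chi')$, is $1+\chi g(y)+\chi'g(z)+\chi\chi'\Gamma(y,z)$, and $|\chi|,|\chi'|\lesssim\sqrt n$.

For (b) and the moment bounds in (c), use Lemma~\ref{Lem:theta} and the relations
\begin{gather*}
\E_z\omega=(1+o(1))\lambda,\quad \E_z\omega^2\lesssim\lambda+\lambda^2,\quad \E_z[\phi\omega]=|y|p\big((1-p)\theta_1(y)+g(y)\big),\\
h\eta\lambda=\alpha,\qquad h^{3/2}\eta\lambda\kappa=\beta,\qquad \alpha^2/\lambda=\alpha u/n.
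\end{gather*}
The operator $T^2$ is the sum of $g\otimes g$, the restriction of $\Gamma^0$ to typical pairs, and a kernel of negligible norm. The second summand has norm $O(n^{-3/2})$ by (b) and Schur's test. Part (d) follows from (b), since $Tg(y)=\E_z\Gamma=\E_z\Gamma^0$ and $|\langle g,Tg\rangle|\lesssim n^{-9/4}$.
\end{proof}

\section{Conditional edge probabilities}\label{Sec:Cond}

The aim of this section is the following bound. It concerns two hidden sets $y,z$, of which we see only the adjacencies to some known \emph{test sets}. The exact constants will be essential.

\begin{lemma}\label{Lem:Key}
Let $0\le l\le k\le n-2$, and let $y,z,x_1,\ldots,x_k$ be independent sets with law $\mu$. Let $\xi$ be the conditional expectation of $\phi(y,z)$ given all the $x_j$, the values $\phi(y,x_j)$ for $j\le k$, and the values $\phi(z,x_j)$ for $j\le l$. Then, uniformly in $k$ and $l$,
\[
\E\xi^2\le(k+l)\alpha^2+l\beta^2+o(n^{-2}).
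\]
\end{lemma}

We first study one hidden set. This gives the term $(k+l)\alpha^2$ when $y$ and $z$ have independent test sets. We then show that each common test set adds at most $\beta^2+o(n^{-3})$.

\subsection{One hidden set}\label{Sec:One}

Fix $k\le n$; all estimates are uniform in $k$. The \emph{data} are $(x_j,\chi_j)_{j\le k}$, where the test sets $x_j$ are independent with law $\mu$. Under $\pr$ we have $\chi_j=\phi(y,x_j)$ for an independent hidden set $y$ with law $\mu$. Under $\pr_0$, with expectation $\E_0$, the $\chi_j$ are independent copies of $\varphi(B)$, independent of the test sets. Put
\[
L(y)=\prod_{j\le k}\big(1+\chi_j\phi(y,x_j)\big),\qquad Z=\mu(L),\qquad \nu(f)=\mu(Lf)/Z.
\]
The $j$-th factor vanishes unless $\chi_j=\phi(y,x_j)$. In that case it equals $1/r$ if $\chi_j$ takes the rare value, and $1/(1-r)$ otherwise. Hence $Z$ is the density of the data under $\pr$ with respect to $\pr_0$, and $\nu$ is the conditional law of the hidden set.

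Let $\cE$ be the event that at most $D\log n$ of the $\chi_j$ take the rare value. By \eqref{eq:tail}, a $\Bin(k,2r)$ variable exceeds $D\log n$ with negligible probability. So $\cE^c$ is negligible under $\pr_0$, and also under $\pr$, since $\E_xW(x,y)=(1+o(1))r$ for typical $y$. Define
\[
F(y,z)=\E_0[L(y)L(z);\cE],\qquad U=U_k=\big((1+\Gamma)^k-1\big)\ind\{(y,z)\text{ typical}\}.
\]
By Corollary~\ref{Cor:Gamma}(a),
\begin{equation}\label{eq:U}
\sup|U|=o(1),\quad |U|\le2n|\Gamma|,\quad U=k\Gamma+O(n^2\Gamma^2)\ \text{ on typical pairs}.
\end{equation}

\begin{lemma}\label{Lem:F}
On typical pairs, $F=1+U+\negl$. Let $\pi$ be a law of $(y,z)$ with both marginals $\mu$, under which $\omega(y,z)\sim\Bin(m,Rp^2)$ for some $1\le R\le n^{1/10}$. Then the $\pi$-integral of $F$ over the atypical pairs is negligible.
\end{lemma}

\begin{proof}
We have $\E_0[L(y)L(z)]=(1+\Gamma)^k$. Under the measure proportional to $L(y)L(z)\pr_0$, the $\chi_j$ are independent and take the rare value with probability $\E_x[W(x,y)W(x,z)]/(r(1+\Gamma))$. For a typical pair this is at most $2r$ by Corollary~\ref{Cor:Gamma}(a), which gives the first claim.

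On $\cE$ we have $L\le r^{-D\log n}(1-r)^{-n}$, so $F\le\exp(O(D\log^2n))$. By \eqref{eq:size}, \eqref{eq:tail} and \eqref{eq:standing}, the $\pi$-measure of the pairs that are not moderate is at most
\[
4\exp\big(-n^{-1/5}/(3\eps)\big)+(eR\eps/\tau)^{\tau/\eta}\le4\exp(-Dn^{1/4})+n^{-\tau/(4\eta)}.
\]
Since $\tau/\eta\gg D\log n$, these pairs contribute negligibly.

Atypical pairs have negligible $\pi$-measure, and $F\le e^{n|\Gamma|}$. By the Cauchy--Schwarz inequality, it remains to show that $e^{4n|g(y)g(z)|}$ and $e^{4n|\Gamma^0|}$ have bounded integrals over the moderate pairs. For the first function this follows from \eqref{eq:size}, as the exponent is $O(n^{-1/2}(1+\zeta(y)^2+\zeta(z)^2))$. For the second, we separate the cases $\eta\omega\le1$ and $1<\eta\omega\le\log n$. Lemma~\ref{Lem:Gamma} and \eqref{eq:tail} bound the integral by
\[
\exp\big(R\lambda(e^{Cu}-1)\big)+\sum_{i>1/\eta}(eR\eps)^i\,n^{Cui}=O(1).\qedhere
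\]
\end{proof}

With $\pi=\mu\otimes\mu$, the lemma shows that $F-1-U$ has negligible $L^1$ norm. Thus, for functions $f$ that do not depend on the data and are bounded by a fixed power of $n$,
\begin{equation}\label{eq:second}
\begin{aligned}
\E_0\big[\mu(Lf)^2;\cE\big]&=\mu(f)^2+\langle f,Uf\rangle+\negl,\\
\E_0\big[\mu((L-1)f)^2;\cE\big]&=\langle f,Uf\rangle+\negl.
\end{aligned}
\end{equation}
The second line also uses $\E_0[L(y);\cE]=\pr(\cE\mid y)$. In particular $\E_0[Z^2;\cE]=O(1)$. So an event determined by the data that is negligible under $\pr_0$ is negligible under $\pr$.

To divide by $Z$ we need much more than Chebyshev's inequality provides. We represent $Z$ as an average of sums of independent variables, in the spirit of Hoeffding's argument for $U$-statistics \cite{Hoe}.

\begin{lemma}\label{Lem:Z}
For every fixed $\delta>0$, the probability $\pr_0(Z<1-\delta)$ is negligible.
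\end{lemma}

\begin{proof}
Colour the attributes independently and uniformly with $R=\lfloor n^{1/10}\rfloor$ colours. Let $\mu_i$ be the law of a set that contains each attribute of colour $i$ independently with probability $Rp<1$, and no other attribute. The average of $\mu_i$ over colourings is $\mu$, and the average of $\mu_i\otimes\mu_i$ is a law $\pi$ as in Lemma~\ref{Lem:F}. Put $Z_i=\mu_i(L)$ and $\bar Z=R^{-1}\sum_iZ_i$. Then $Z$ is the average of $\bar Z$ over colourings.

Let $\mathcal H$ be the $\sigma$-field generated by the colouring and the $\chi_j$. Given $\mathcal H$, the variables $Z_i$ are independent, because $Z_i$ depends on the test sets only through the attributes of colour $i$.

Outside a negligible event, $\cE$ holds and $|\sum\chi_j|\le\sqrt n\log^2n$, by Bernstein's inequality. On $\cE$ we also have $\sum\chi_j^2\lesssim n\log n$. For typical sets and pairs, respectively, we then get
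\begin{align*}
\E_0[L(y)\mid\mathcal H]&=\prod_j(1+\chi_jg(y))=1+o(1),\\
\E_0[L(y)L(z)\mid\mathcal H]&=\prod_j\big(1+\chi_j(g(y)+g(z))+\chi_j^2\Gamma(y,z)\big)\le n^{o(1)}.
\end{align*}
By Markov's inequality and Lemma~\ref{Lem:F}, outside a further negligible event the following holds for all $i$: atypical sets have $\mu_i$-measure at most $1/n$, and atypical pairs contribute at most $1$ to $\E_0[Z_i^2\mid\mathcal H]$. Then
\[
\E_0[Z_i\mid\mathcal H]\ge1-\delta/4,\qquad \E_0[Z_i^2\mid\mathcal H]\le n^{1/20}.
\]
Independent nonnegative variables $X_i$ satisfy
\[
\pr\Big(\sum(X_i-\E X_i)\le-t\Big)\le\exp\Big(-\frac{t^2}{2\sum\E X_i^2}\Big),
\]
see \cite{Mau}. Hence $\pr_0(\bar Z<1-\delta/2)$ is negligible, and so is $\E_0(1-\delta/2-\bar Z)_+$. By Jensen's inequality $\E_0(1-\delta/2-Z)_+$ is negligible, which proves the lemma.
\end{proof}

\subsection{A common test set}

We keep the notation above and add one more observation $(x,\chi)$. The normalising constant becomes $Z^+=Z+\chi\mu(L\phi_x)$. Denote its value by $Z^1$ when $\chi$ takes the rare value, and by $Z^0$ otherwise. For $Z>0$ we have
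\begin{equation}\label{eq:Z01}
rZ^1+(1-r)Z^0=Z,\qquad \nu(W(x,\cdot))=\frac{rZ^1}{Z},\qquad Z\Var_\nu(\phi_x)=\frac{Z^0Z^1}{Z}.
\end{equation}
Let $y$ now be one more set with law $\mu$, independent of $x$ and of the data. Put
\[
f_y=\phi_y-g(y)-\Gamma^0(x,y)\phi_x,\qquad M=Z\Cov_\nu(\phi_x,f_y).
\]

\begin{lemma}\label{Lem:M}
We have $\E_0\big[w(x,y)M^2;\cE\cap\{Z>0\}\big]=o(n^{-3})$.
\end{lemma}

\begin{proof}
In this proof all expectations $\E_0$ are restricted to $\cE\cap\{Z>0\}$, and we omit negligible terms. With $\bar\phi_y=\phi_y-g(y)$, we have $M=M_1-M_2-M_3+M_4$, where
\begin{align*}
M_1&=\mu\big((L-1)\phi_x\phi_y\big), & M_2&=\nu(\phi_x)\,\mu(L\bar\phi_y),\\
M_3&=g(y)\,\mu\big((L-1)\phi_x\big), & M_4&=\Gamma^0(x,y)\big(1-Z^0Z^1/Z\big).
\end{align*}
By \eqref{eq:second}, \eqref{eq:U} and Corollary~\ref{Cor:Gamma}(c), $\E_0M_3^2\lesssim\|g\|^2\,n\E\Gamma^2=o(n^{-3})$. The number $Z^0Z^1/Z$ lies between $Z^0$ and $Z^1$. Therefore
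\[
\E_0(1-Z^0Z^1/Z)^2\lesssim\E_0(Z-1)^2+h^{-1}\E_0\mu(L\phi_x)^2\lesssim o(1)+h^{-1}\E|\Gamma|=o(1).
\]
Integrating first over $y$ and using Corollary~\ref{Cor:Gamma}(b), we get $\E_0[wM_4^2]=o(n^{-3})$.

Put $\Psi(y,z,z')=\E_x[w(x,y)\phi_x(z)\phi_x(z')]$. By \eqref{eq:second},
\begin{equation}\label{eq:M1}
\E_0[wM_1^2]\le\E\big[U(z,z')\,\phi_y(z)\phi_y(z')\,\Psi(y,z,z')\big].
\end{equation}
For any $\gamma\ge0$ we have
\[
\E_x[w\,\nu(\phi_x)^2]\le\gamma+(\nu\otimes\nu)\big((\Psi(y,\cdot,\cdot)-\gamma)_+\big),\qquad \mu(L\bar\phi_y)^2\le Z^2/h.
\]
The kernel $\E_y[\bar\phi_y(z)\bar\phi_y(z')]$ is $\Gamma$ centred in each variable, so its norm is at most $\|\Gamma\|$. Thus \eqref{eq:second} and Lemma~\ref{Lem:F} give
\begin{equation}\label{eq:M2}
\E_0[wM_2^2]\lesssim\gamma\,n\E\Gamma^2+h^{-1}\E(\Psi-\gamma)_+.
\end{equation}
It remains to bound the left-hand sides of \eqref{eq:M1} and \eqref{eq:M2}.

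\smallskip
\emph{Case 1: $\lambda\ge n^{-1/5}$ or $s=1$.}
Both inequalities remain valid when $w$ is replaced by the larger weight $2$, for which $\Psi=2\Gamma(z,z')$. If $2|\Gamma|\le\gamma$ outside a negligible set, both bounds are $O(\gamma n\E\Gamma^2)$.

Suppose $\lambda\ge n^{-1/5}$. Outside a negligible set $\omega\le(1+\lambda)\log n$, so we may take $\gamma\asymp n^{-13/10}\log n$, while $\E\Gamma^2\lesssim n^{-14/5}$. Suppose instead that $s=1$ and $\lambda<n^{-1/5}$. Then $\alpha^2/\lambda\asymp\beta^2$ by \eqref{eq:small}, so $\E\Gamma^2\lesssim n^{-3}$, and we may take $\gamma=o(1/n)$. In both situations $\gamma n\E\Gamma^2=o(n^{-3})$.

\smallskip
\emph{Case 2: $\lambda<n^{-1/5}$ and $s\ge2$.}
Now \eqref{eq:small} holds with $s\le5$, and
\[
h\lesssim\lambda^2\le n^{-2/5},\qquad h^3\eta^2\lesssim n^{-3}.
\]
Since $w=2r+\sqrt h\phi$, we have $\Psi=2r\Gamma(z,z')+\psi$, where $\psi=\sqrt h\,\mu(\phi_y\phi_z\phi_{z'})$. We may restrict attention to triples $(y,z,z')$ in which all three pairs are typical and have overlap at most $100$. The other triples have probability $O(n^{-20})$, and the integrands are $O(n^2)$.

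Expand $\psi$ by \eqref{eq:Fourier}. A triple of index sets contributes only if every attribute in their union lies in at least two of them, so there are $O(1)$ nonzero terms. Consider a term in which $i$ attributes occur three times and $j$ attributes occur twice. By Lemma~\ref{Lem:theta} it is $O(h^2(\eta/\lambda)^i\eta^j)$, with an additional factor $n^{-3/4}h^{-1/2}\log n=o(1)$ for each empty index set. There are three empty sets if $i=j=0$, and one if $i=0$ and $j=1$. If $i\ge s$, the bound in \eqref{eq:Fourier} shows that the term is also $O(p^s/h)=O(h^2(\eta/\lambda)^s)$. With $\omega_3=|y\cap z\cap z'|$, this gives
\begin{equation}\label{eq:psi}
|\psi|\lesssim n^{-9/4}\log^3n+h^2\eta^2+h^2\sum_{i=1}^s(\eta/\lambda)^i\,\ind\{\omega_3\ge i\}.
\end{equation}

We first apply this in \eqref{eq:M2}. We have $r|\Gamma|\lesssim n^{-3/2}$, and the extreme terms of the geometric sum satisfy
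\[
h^2\eta/\lambda\lesssim h^{3/2}\eta\lesssim n^{-3/2},\qquad h^2(\eta/\lambda)^s\asymp\eps^s\lesssim n^{-s/2}.
\]
Hence $\Psi\le\gamma:=Cn^{-3/2}$ for a suitable $C$, unless $s=2$ and $\omega_3\ge2$. For $s=2$ this event has probability at most $(mp^3)^2\asymp h^3\eta^2$, and on it $(\Psi-\gamma)_+\lesssim\eps^2\asymp h\eta^2$. So \eqref{eq:M2} is $O(n^{-1/2}\E\Gamma^2+h^3\eta^4)=o(n^{-3})$.

We turn to \eqref{eq:M1}. The term $2r\Gamma$ contributes at most $2r\sup|U|\,\E\Gamma^2$. This is $o(n^{-3})$, because $h\alpha^2/\lambda=h^3\eta^2\lambda$. To treat $\psi$, fix $z$ and $z'$. The event $\omega_3=j$ has probability $O(p^j)$. Given this event, $w(y,z)$ and $w(y,z')$ are independent, with means $O(\lambda^{(s-j)_+})$. Summing over $j\ge i$, we obtain for $0\le i\le s$
\[
\E_y\big[|\phi_y(z)\phi_y(z')|;\,\omega_3\ge i\big]\lesssim h\eta^i\,\ind\{\omega(z,z')\ge i\}.
\]
Also, $\pr(\omega(z,z')\ge i)\le\lambda^i$ and $\E|U|\lesssim n^{-1/2}$. By \eqref{eq:psi}, the contribution of $\psi$ is therefore at most a constant times
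\[
n^{-1/2}h\,n^{-9/4}\log^3n+\sup|U|\cdot h^3\sum_{i=1}^s\eta^{2i}=o(n^{-3}).\qedhere
\]
\end{proof}

A list of test sets divides all attribute sets into \emph{cells}, according to their adjacencies to the list. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ that averages over cells. At the hidden set, $\Pi f$ takes the value $\nu(f)$.

\begin{lemma}\label{Lem:Triangle}
Consider two lists, each consisting of fewer than $n$ independent sets with law $\mu$, coupled in any way. Let $x$ be independent of both. For $i=1,2$, let $\Pi_i$ be the projection of the $i$-th list, and let $\Pi_i+\Delta_i$ be the projection of that list extended by $x$. Then
\[
\E\|(\Delta_1\otimes\Delta_2)\phi\|^2\le\beta^2+o(n^{-3}).
\]
\end{lemma}

\begin{proof}
Each $\Delta_i$ is an orthogonal projection that annihilates constants. Put $\phi^\circ=\phi-\beta\phi_x\otimes\phi_x$ and $\Theta=(\Delta_1\otimes\Delta_2)\phi^\circ$. Since $\E\|\phi_x\|^4=1+o(1)$ by Corollary~\ref{Cor:Gamma}(a), it suffices to prove that $\E\Theta(y,z)^2=o(n^{-3})$.

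Let $\rho_i=\Pi_iW(x,\cdot)$. The assumptions are symmetric in the two lists, so it is enough to bound the expectation on the event $\{\rho_1(y)\le\rho_2(z)\}$. Write
\[
\phi^\circ(y,z)=f_y(z)+\tilde f(y)\phi_x(z)+g(y)+\alpha\phi_x(z),\qquad \tilde f=\Gamma^0(x,\cdot)-\alpha-\beta\phi_x.
\]
The last two terms of $\phi^\circ$ are annihilated by $\Delta_1\otimes\Delta_2$.

For either list, let $\cF=\cE\cap\{Z^0,Z^1\ge1/2\}$. This event does not depend on $\chi$. We have $\pr_0(\min\{Z^0,Z^1\}<1/2)\le\pr_0(Z^+<1/2)/r$. By Lemma~\ref{Lem:Z}, $\cF^c$ is negligible under $\pr_0$, and hence under $\pr$.

For the second term of $\phi^\circ$ we use the first list:
\begin{align*}
\E\|\Delta_1\tilde f\|^2\le\E\|(\Pi_1+\Delta_1)\tilde f\|^2
&=\E_0\Big[\frac{\big(\mu(L\tilde f)+\chi\mu(L\tilde f\phi_x)\big)^2}{Z^+};\cF\Big]+\negl\\
&\le2\E_0\big[\mu(L\tilde f)^2+\mu(L\tilde f\phi_x)^2;\cE\big]+\negl.
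\end{align*}
For typical $x$, Corollary~\ref{Cor:Gamma}(b) shows that $\tilde f$ and $\tilde f\phi_x$ have means $o(n^{-3/2})$ and $L^1$ norms $O(n^{-3/2})$. By \eqref{eq:second} and $\sup|U|=o(1)$, the right-hand side is $o(n^{-3})$. As $\|\phi_x\|=1+o(1)$ for typical $x$, this term contributes $o(n^{-3})$.

For the first term, put $H(y,z)=(\Delta_2f_y)(z)$. Fix $z$ and a cell of the first list, on which $\rho_1$ equals $\rho$. Let $H^1$ and $H^0$ be the averages of $H(\cdot,z)$ over the parts of the cell where $W(x,\cdot)$ equals $1$ and $0$. The average of $(\Delta_1H)^2$ over the cell is
\[
\rho(1-\rho)(H^1-H^0)^2\le2\rho(H^1)^2+2\rho(1-\rho)(H^0)^2.
\]
By Jensen's inequality, this is at most the average of $2H^2(W(x,\cdot)+\rho)$. Consequently,
\begin{equation}\label{eq:swap}
\E\big[(\Delta_1H)^2;\rho_1(y)\le\rho_2(z)\big]\le2\E\big[H(y,z)^2\big(W(x,y)+\rho_2(z)\big)\big].
\end{equation}
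The right-hand side no longer involves the first list. For the second list, with hidden set $z$, Bayes' formula gives $H=\chi M/Z^+$, and $\rho_2(z)=rZ^1/Z$. On $\cF$, changing the measure to $\pr_0$ replaces $H^2$ by $\chi^2M^2/Z^+$. By \eqref{eq:Z01}, the average of $\chi^2/Z^+$ over $\chi$ is
\[
\frac{1-r}{Z^1}+\frac r{Z^0}=\frac{Z}{Z^0Z^1}.
\]
On $\cF$ this is at most $2$, and its product with $rZ^1/Z$ is at most $2r$. Thus \eqref{eq:swap} is at most $4\E_0[wM^2;\cF]+\negl$, which is $o(n^{-3})$ by Lemma~\ref{Lem:M}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Key}]
Let $x_1',\ldots,x_l'$ be new independent sets. For $0\le j\le l$, let $E_j=\E\|(\Pi\otimes\Pi')\phi\|^2$, where $\Pi$ and $\Pi'$ are the projections of the lists
\[
(x_1,\ldots,x_k)\qquad\text{and}\qquad(x_1,\ldots,x_j,x'_{j+1},\ldots,x'_l).
\]
Then $E_l=\E\xi^2$. To compare $E_j$ with $E_{j-1}$, let $\Pi_1$ and $\Pi_2$ be the projections of the lists with their $j$-th entries removed. Both $E_j$ and $E_{j-1}$ split into four orthogonal parts, given by $\Pi_1\otimes\Pi_2$, $\Delta_1\otimes\Pi_2$, $\Pi_1\otimes\Delta_2$ and $\Delta_1\otimes\Delta_2$. Each of the first three involves at most one of the removed entries, so it has the same expectation in both cases. The fourth is nonnegative. By Lemma~\ref{Lem:Triangle}, $E_j-E_{j-1}\le\beta^2+o(n^{-3})$, and so
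\[
\E\xi^2\le E_0+l\beta^2+o(n^{-2}).
\]

In $E_0$ the two lists are independent. We change the measure to $\pr_0$ for both, and apply Lemmas~\ref{Lem:Z} and~\ref{Lem:F}. For any fixed $\delta\in(0,1)$ we get, up to negligible terms,
\begin{align*}
(1-\delta)^2E_0&\le\E\big[\phi(y,z)\phi(y',z')(1+U_k(y,y'))(1+U_l(z,z'))\big]\\
&=\langle g,U_kg\rangle+\langle g,U_lg\rangle+\tr(TU_lTU_k).
\end{align*}
By \eqref{eq:U} and Corollary~\ref{Cor:Gamma},
\begin{align*}
\langle g,U_kg\rangle&=k\|Tg\|^2+O\big(n^2\E[g(y)^2\Gamma(y,z)^2]\big)+\negl=k\alpha^2+o(n^{-2}),\\
|\tr(TU_lTU_k)|&\le\|T\|_{\rm op}^2\|U_k\|\|U_l\|\lesssim n^{1/2}\E\Gamma^2=o(n^{-2}).
\end{align*}
Since $\delta$ is arbitrary and $n\alpha^2\lesssim n^{-2}$, we obtain $E_0\le(k+l)\alpha^2+o(n^{-2})$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:LR}}\label{Sec:LR}

Order the pairs $e=\{i,j\}$, $i<j$, first by $j$ and then by $i$. Let $\xi_e$ be the conditional expectation of $\chi_e$ under $P_n$, given the earlier pairs. We compare it with
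\[
\ell_e=\alpha\sum_{v<j,\,v\ne i}\chi_{iv}+\alpha\sum_{v<i}\chi_{jv}+\beta\sum_{v<i}\chi_{iv}\chi_{jv},
\]
which depends only on the earlier pairs. Put $k=j-2$, $l=i-1$ and $\sigma_e^2=(k+l)\alpha^2+l\beta^2$. Counting each path and each triangle at its last pair, we get
\begin{equation}\label{eq:sums}
\sum_e\chi_e\ell_e=\alpha S_\wedge+\beta S_\triangle,\qquad \sum_e\sigma_e^2=\binom n3(3\alpha^2+\beta^2)=\sigma^2+o(1).
\end{equation}
We write $\E_P$ and $\E_Q$ for expectations under $P_n$ and $Q_n$.

\begin{lemma}\label{Lem:linear}
Uniformly in $e$, we have $\E_P(\xi_e-\ell_e)^2=o(n^{-2})$, and both $\E_P\ell_e^4$ and $\E_Q\ell_e^4$ are $o(hn^{-2})$.
\end{lemma}

\begin{proof}
Group the terms of $\ell_e$ by the vertex $v$. Each group is bounded by $2\alpha/\sqrt h+\beta/h=o(\sqrt h)$. Under $Q_n$ the groups are independent and centred, with total variance $\sigma_e^2\lesssim n^{-2}$.

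Under $P_n$ the groups are independent given the attribute sets of $i$ and $j$. We may assume that these sets form a typical pair. The mean of each group is then $O(n^{-9/4}\log n)$, and by Corollary~\ref{Cor:Gamma}(a) its second moment is $1+o(1)$ times its value under $Q_n$. Hence $\E_P\ell_e^2=\sigma_e^2+o(n^{-2})$. Under both measures, the fourth moment is $O(n^{-4})+o(h)n^{-2}=o(hn^{-2})$.

By Corollary~\ref{Cor:Gamma}(d),
\[
\E_P[\xi_e\ell_e]=\E_P[\chi_e\ell_e]=(k+l)\alpha\,\E\Gamma+l\beta\,\E[\phi\Gamma]=\sigma_e^2+o(n^{-2}).
\]
Revealing the attribute sets of the vertices $v<j$, $v\ne i$, can only increase the second moment of the conditional expectation. So Lemma~\ref{Lem:Key} gives $\E_P\xi_e^2\le\sigma_e^2+o(n^{-2})$. Expanding the square completes the proof.
\end{proof}

\begin{lemma}\label{Lem:QV}
Under $Q_n$, the variance of $\sum_e\ell_e^2$ is $O(1/n)$.
\end{lemma}

\begin{proof}
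Using $\chi_e^2=1+(1-2\pp)h^{-1/2}\chi_e$, we expand the sum in square-free monomials in the $\chi_e$. These are orthonormal under $Q_n$. A product of two different groups of $\ell_e$ gives monomials that span three or four of the four vertices involved, with coefficients $O(n^{-3})$. The square of a group gives a constant, single edges with coefficients $O(n^{-3}h^{-1/2})$, and a two-edge path with coefficient $O(n^{-3}/h)$.

Since $h\gtrsim1/n$, the total coefficient of a monomial on two, three or four vertices is $O(n^{-3/2})$, $O(n^{-2})$ or $O(n^{-3})$, respectively. The sum of their squares is $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:LR}]
Let $\ell_e^*=\ell_e\ind\{|\ell_e|\le\sqrt h/2\}$. By Lemma~\ref{Lem:linear}, under both measures
\begin{equation}\label{eq:trunc}
\E(\ell_e-\ell_e^*)^2=\E[\ell_e^2-(\ell_e^*)^2]\le4\E\ell_e^4/h=o(n^{-2}).
\end{equation}
Let $P_n^*$ be the law of the graph in which, given the earlier pairs, $e$ is an edge with probability $\pp+\sqrt h\,\ell_e^*$. The relative entropy between Bernoulli laws with parameters $q$ and $q'$ is at most $(q-q')^2/(q'(1-q'))$. The chain rule therefore gives
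\[
\mathrm{KL}(P_n\,\|\,P_n^*)\le4\sum_e\E_P(\xi_e-\ell_e^*)^2=o(1).
\]
By Pinsker's inequality,
\begin{equation}\label{eq:close}
\E_Q\Big|\frac{dP_n}{dQ_n}-\frac{dP_n^*}{dQ_n}\Big|\to0,\qquad\text{where}\qquad\frac{dP_n^*}{dQ_n}=\prod_e(1+\chi_e\ell_e^*).
\end{equation}

Under $Q_n$, the variables $Y_e=\chi_e\ell_e$ are martingale differences with conditional variances $\ell_e^2$. By \eqref{eq:sums} and Lemma~\ref{Lem:QV}, $\sum\ell_e^2-\sigma^2\to0$ in probability. By Lemma~\ref{Lem:linear},
\[
\sum_e\E_QY_e^4\le h^{-1}\sum_e\E_Q\ell_e^4=o(1).
\]
These are the variance and Lyapunov conditions of the martingale central limit theorem \cite[Corollary 3.1]{HH}. It gives the asserted normal limit of $\sum Y_e$.

The same bound shows that the martingale sum $\sum(Y_e^2-\ell_e^2)$ tends to zero in $L^2$, and that $\sum\E_Q|Y_e|^3\to0$. Since $|\chi_e\ell_e^*|\le1/2$, Taylor's formula and \eqref{eq:trunc} give
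\[
\log\frac{dP_n^*}{dQ_n}-\sum_eY_e+\frac{\sigma^2}2\longrightarrow0\quad\text{in probability}.
\]
In particular this logarithm is bounded in probability, so \eqref{eq:close} implies \eqref{eq:LR}.

Along any subsequence on which $\sigma\to\sigma_\infty$, the likelihood ratio converges in distribution to $\exp(\sigma_\infty\mathcal N-\sigma_\infty^2/2)$, where $\mathcal N\sim\mathcal N(0,1)$. The limit is positive and has mean one, so Le Cam's first lemma \cite[Lemma 6.4]{vdV} gives mutual contiguity. Finally,
\[
d_n=\E_Q\Big(1-\frac{dP_n}{dQ_n}\Big)_+\longrightarrow\E\big(1-e^{\sigma_\infty\mathcal N-\sigma_\infty^2/2}\big)_+=2\Phi(\sigma_\infty/2)-1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Main}

We no longer assume the conditions of Theorem~\ref{Thm:LR}. Keeping $m$, $p$ and $s$ unchanged, write $d_k$ for the distance between the two models on $k\le n$ vertices. In both models, the subgraphs induced on disjoint vertex sets are independent. By restriction and by the law of large numbers,
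\begin{equation}\label{eq:blocks}
d_k\le d_n,\qquad\text{and}\qquad d_n\to1\ \text{ if }\ d_k\gtrsim1\ \text{ for some }k=o(n).
\end{equation}
For most parameters this lets us apply Theorem~\ref{Thm:LR} to a smaller graph. The remaining parameters are those for which the models already differ on $O(1/h)$ vertices. We treat them first.

\subsection{Isolated vertices}

Put $q(y)=\E_xW(x,y)$ and $V=q(y)/r-1$, so that $\E V=0$.

\begin{lemma}\label{Lem:V}
For all $m,p,s$ we have $\E[V^2/(2+V)]\gtrsim\min\{\eps,1\}$.
\end{lemma}

\begin{proof}
The function $1+V$ is the density of the law of $y$ given $W(x,y)=1$. Let $X=|y|-K$. Given $\omega=\omega(x,y)$, the variable $|y|-\omega$ has law $\Bin(m-\omega,p/(1+p))$. Hence $\E[X\mid\omega]=(\omega-\lambda)/(1+p)$ and $\Var(X\mid\omega)\le p(m-\omega)$. By Lemma~\ref{Lem:b},
\[
|\E[XV]|=\frac b{1+p},\qquad \E[X^2(2+V)]\lesssim b^2+K(1-p).
\]
The Cauchy--Schwarz inequality gives $\E[V^2/(2+V)]\gtrsim b^2/(b^2+K(1-p))$. For $p\le1/2$ we have $b^2/K\asymp\eps$, and for $p>1/2$ we have $b^2\gtrsim K(1-p)$.
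\end{proof}

\begin{lemma}\label{Lem:Isolated}
If $k\ge3$, $kh\asymp1$ and $\eps\gtrsim\sqrt h$, then $d_k\gtrsim1$. If in addition $h\to0$ and $\eps/\sqrt h\to\infty$, then $d_k\to1$.
\end{lemma}

\begin{proof}
If $\pp>1/2$, pass to complements in both models. Let $I$ be the number of isolated vertices. The function $t\mapsto(1-r(1+t))^{k-1}$ is convex on the range of $V$, and its second derivative is bounded away from zero for $|t|\le1/2$. It therefore exceeds its tangent at $0$ by at least a constant times $t^2/(2+t)$. By Lemma~\ref{Lem:V},
\[
\Delta:=\E_PI-\E_QI=k\,\E(1-q(y))^{k-1}-k(1-r)^{k-1}\gtrsim k\min\{\eps,1\}.
\]
This settles the case of bounded $k$, so let $k\to\infty$. The Efron--Stein inequality, applied to the edges under $Q_k$ and to the attribute sets under $P_k$, gives
\begin{equation}\label{eq:ES}
\Var_QI\lesssim k,\qquad \Var_PI\lesssim k\big(1+k^2\E q(y)^2\big).
\end{equation}
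Here we used that replacing the set of one vertex changes $I$ by at most one plus the old and the new degree of that vertex.

Suppose $\eps\le k^{-1/4}$. Since $|q-r|=\sqrt h|g|$, Lemma~\ref{Lem:theta} with $k$ in place of $n$ gives $\E q(y)^2\lesssim r^2$. So both variances are $O(k)$. Applying the Cauchy--Schwarz inequality to $I$, centred at the midpoint of its two means, we get
\[
d_k\ge\frac{\Delta^2}{\Delta^2+2\Var_PI+2\Var_QI}.
\]
Both claims follow, as $\Delta^2/k\gtrsim\eps^2/h$.

Suppose $\eps>k^{-1/4}$, so that $\Delta\gtrsim k^{3/4}$. Call a vertex \emph{heavy} if its set satisfies $q(y)>k^{-9/10}$. Let $I'\ge I$ be the number of isolated vertices after all edges at heavy vertices are deleted. The argument for \eqref{eq:ES} gives $\Var_PI'\lesssim k^{6/5}=o(\Delta^2)$. By Chernoff's inequality, with high probability every heavy vertex has degree at least $k^{1/10}/4$ in the original graph. If no vertex is heavy, then $I=I'$. Hence, with high probability under $P_k$, either $I\ge\E_QI+\Delta/2$ or some degree is at least $k^{1/10}/4$. Under $Q_k$ this event has probability $o(1)$, so $d_k\to1$.
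\end{proof}

\subsection{Few triangles}

\begin{lemma}\label{Lem:Poisson}
Let $s=1$, $k\to\infty$, $kp\to0$, $k\lambda\to c_1\in[0,\infty)$ and $k^3mp^3\to c_2\in(0,\infty)$. Then
\[
d_k\to d_{TV}\big(\Po(c_1^3/6),\Po((c_1^3+c_2)/6)\big).
\]
\end{lemma}

\begin{proof}
We use the Poissonisation from \cite{Ryb,KLN}. The number of attributes chosen by at least two vertices is binomial, with success probability at most $(kp)^2$. Replacing it by a Poisson variable with the same mean costs at most $(kp)^2$ in total variation. After this replacement, each $j$-set of vertices, $j\ge2$, is made into a clique independently with probability $p_j=1-\exp(-mp^j(1-p)^{k-j})$.

Since $k^4mp^4\to0$, with high probability no set with $j\ge4$ is used. We have $p_2=(1+O(kp))\pp$, so the relative entropy between $\mathcal G(k,p_2)$ and $\mathcal G(k,\pp)$ is $O(k^4mp^4)=o(1)$. Thus $P_k$ is within $o(1)$ of the law of $\mathcal G(k,\pp)$ with each triangle added independently with probability $p_3$. At a graph with exactly $N$ triangles, all edge-disjoint, the density of this law with respect to $Q_k$ is
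\[
(1-p_3)^{\binom k3-N}\big(1-p_3+p_3\pp^{-3}\big)^N.
\]
Under $Q_k$, the triangles are edge-disjoint with high probability, and $N$ converges in distribution to $\Po(c_1^3/6)$ \cite[Chapter 3]{JLR}. So the density converges in distribution to $e^{-c_2/6}(1+c_2/c_1^3)^N$ with $N\sim\Po(c_1^3/6)$, read as $e^{-c_2/6}$ if $c_1=0$. This is the likelihood ratio of the two Poisson laws. The claim follows from $d_k=\E_Q(1-dP_k/dQ_k)_+$.
\end{proof}

\subsection{Conclusion of the proof}

Part (iii) of Theorem~\ref{Thm:Main} is Lemma~\ref{Lem:Poisson} with $k=n$, since $n^3mp^3=(n\lambda)^{3/2}(n^3/m)^{1/2}$. For the other parts we may pass to subsequences, and we assume that all the quantities compared below have limits in $[0,\infty]$.

We prove (i). If $\sigma\to0$, then $\beta=o(n^{-3/2})=o(h^{3/2})$, and Theorem~\ref{Thm:LR} gives $d_n\to0$. Now let $\sigma\gtrsim1$. We must show that $d_n\gtrsim1$, and that $d_n\to1$ if $\sigma\to\infty$. Put
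\[
\sigma_0^2=\frac{\sigma^2}{D^3}=\frac{\eps^2}{2h}+\frac{(\eps\kappa)^2}{6}.
\]

\emph{Case 1: $\sigma_0\to0$.}
Fix $0<A<\lim\sigma$ and let $k=\lfloor h^{-1}(A/\sigma_0)^{2/3}\rfloor\le n$. Then $kh\to\infty$, and the value of $\sigma$ for $k$ vertices tends to $A$. By Theorem~\ref{Thm:LR} and \eqref{eq:blocks}, $\liminf d_n\ge2\Phi(A/2)-1$. Both claims follow.

\smallskip
\emph{Case 2: $\sigma_0\gtrsim1$, and either $\beta\lesssim\alpha$ or $\eps\gtrsim1$.}
Then $\eps\gtrsim\sqrt h$. Lemma~\ref{Lem:Isolated} with $k=\min\{n,\lceil1/h\rceil\}$ gives $d_n\ge d_k\gtrsim1$. If $D\to\infty$, then $k=o(n)$, and $d_n\to1$ by \eqref{eq:blocks}. If $D\asymp1$ and $\sigma\to\infty$, then $h\to0$ and $\eps/\sqrt h\to\infty$, so $d_k\to1$.

\smallskip
\emph{Case 3: $\sigma_0\gtrsim1$, $\beta/\alpha\to\infty$ and $\eps\to0$.}
Here $p\to0$ by Lemma~\ref{Lem:b}, and $h\kappa^2=(\beta/\alpha)^2\to\infty$. Fact~\ref{Fact:kappa} gives $s=1$ and $\lambda\to0$. Hence $h\asymp\lambda\asymp1/\kappa$, and
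\[
\sigma_0\asymp\eps\kappa\asymp mp^3/\lambda^3,\qquad n^3mp^3\asymp D^3\sigma_0\gtrsim1.
\]
Let $k=\min\{n,\lceil(mp^3)^{-1/3}\rceil\}$. Then $k\to\infty$, $k^3mp^3\asymp1$, $k\lambda\lesssim1$ and $kp\lesssim p/\lambda\asymp\eps\to0$. Lemma~\ref{Lem:Poisson} gives $d_k\gtrsim1$. If $\sigma\to\infty$, then $D^3\sigma_0\to\infty$, so $k=o(n)$ and $d_n\to1$. This proves (i).

\smallskip
It remains to prove (ii). If $\sigma\to\infty$, then $d_n\to1$ by (i), which gives the formula and excludes contiguity. If $\sigma=O(1)$, both claims follow from Theorem~\ref{Thm:LR} once we know that $\beta/h^{3/2}=\eps\kappa\to0$. Suppose instead that $\eps\kappa\gtrsim1$. Since $\sigma$ is bounded, we get $D\asymp1$ and $p\lesssim\eps\lesssim\sqrt h\to0$. Therefore $h\kappa^2\gtrsim1$ and $\kappa\to\infty$. Fact~\ref{Fact:kappa} now gives $s\le2$ and $\pp\le1/2$, so that $n\pp\le2D=O(1)$. This contradicts the assumption of (ii). \qed

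\end{document}
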